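\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\ri{\mathrm{i}}
\DeclareMathOperator\BOHT{BOHT}
\DeclareMathOperator\Pois{Pois}
\DeclareMathOperator\sech{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Reconstruction thresholds on hypertrees from a scalar recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Gu's theorem on tightness of the Kesten-Stigum threshold for binary broadcasting on Poisson hypertrees of arity $3\le r\le 6$. The original proof is computer-assisted. Ours can be checked by hand, covers all of the original parameter ranges, and extends the range for $r=6$ to every assortative model.

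  The main tool is an upper bound on the $\chi^2$-capacity of a Poisson number of independent observations, obtained from a Fourier integral and Jensen's inequality. It reduces the theorem to comparing $-\log(1-x)$ with a few explicit polynomials.
\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Broadcasting on hypertrees}
Fix an integer $r\ge 3$ and write $m=r-1$. Let $d\ge 0$ and $\lambda\in\left[-\frac1{2^m-1},1\right]$. The special broadcasting on hypertrees model $\BOHT(\Pois(d),r,\lambda)$ lives on a random hypertree with root $\rho$. Each vertex independently has $\Pois(d)$ downward hyperedges, and each hyperedge contains $m$ new children. The root receives a uniform label $\sigma_\rho\in\{\pm1\}$. Below a vertex with label $s$, independently for each hyperedge, the children receive labels $(s_1,\ldots,s_m)$ with probability
\begin{align} \label{eqn:B}
  B(s_1,\ldots,s_m\mid s)=\frac{1-\lambda}{2^m}+\lambda\,\mathbf 1\{s_1=\cdots=s_m=s\}.
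\end{align}
Let $Y_k$ consist of the hypertree down to depth $k$ and the labels at depth $k$. Reconstruction is called impossible if $I(\sigma_\rho;Y_k)\to0$, and possible otherwise.

Above the Kesten-Stigum (KS) threshold $(r-1)d\lambda^2=1$, reconstruction is always possible (see \cite{KS66,Gu26}). We say that KS is tight if reconstruction is impossible at and below this threshold. Gu and Polyanskiy \cite{GP23} proved tightness for $r=3,4$ with $\lambda\ge0$, and for all $r$ with $\lambda\ge\frac15$. They also showed that tightness fails for some $\lambda>0$ whenever $r\ge7$. Gu and Pandey \cite{GP24} proved tightness for $r\le 6$ and large degree. The strongest result so far is due to Gu \cite[Theorem 1]{Gu26}. It covers $r=3,4$ with any $\lambda$, $r=5$ with $\lambda\ge-\frac1{18}$, and $r=6$ with $\lambda\ge\frac1{46}$.

We give a simpler proof of that result, with a larger range in the last case.

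\begin{theorem}[Reconstruction threshold for the special BOHT] \label{thm:main}
  Suppose $(r-1)d\lambda^2\le1$. Then reconstruction is impossible for $\BOHT(\Pois(d),r,\lambda)$ in each of the following cases.
  \begin{enumerate}[label=(\roman*)]
    \item $r\in\{3,4\}$;
    \item $r=5$ and $\lambda\ge-\frac1{18}$;
    \item $r=6$ and $\lambda\ge0$.
  \end{enumerate}
\end{theorem}
Together with \cite{GP23}, this shows that KS is tight on the whole assortative range $\lambda\ge0$ if and only if $r\le6$.

\subsection{Applications}
\paragraph{Condensation thresholds for random CSPs}
In \cite[Theorem 2]{Gu26}, cases (i) and (ii) are used to locate the condensation threshold of random NAE-SAT and random hypergraph bicoloring. With the proof below, that application no longer depends on a computer.

\paragraph{Weak recovery for the hypergraph stochastic block model}
Give $n$ vertices independent uniform binary labels. Include each $r$-set as a hyperedge with probability $a/\binom n{m}$ if it is monochromatic, and $b/\binom n{m}$ if it is not. For $a>b\ge 0$, put $d=b+2^{-m}(a-b)$ and $\lambda=2^{-m}(a-b)/d$. It is proved in \cite{GP23} that if reconstruction is impossible for $\BOHT(\Pois(d),r,\lambda)$, then weak recovery is impossible: no estimator has non-vanishing correlation with the labels, up to a global sign. Case (iii) therefore has the following consequence.

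\begin{corollary}
  For $r=6$ and all $a>b\ge0$, weak recovery is impossible when $5d\lambda^2\le1$.
\end{corollary}

\subsection{Our method}
\paragraph{Previous methods}
Let $x_k$ be the $\chi^2$-capacity of the channel $\sigma_\rho\mapsto Y_k$. Roozbehani and Polyanskiy \cite{RP19} showed that, among binary symmetric-output channels with a given $\chi^2$-capacity, the erasure channel is extremal in the less-noisy preorder. This comparison was applied to trees in \cite{GRP20} and to a single hyperedge in \cite{GP23}.

Gu \cite{Gu26} applies it twice in each generation, first to the subtrees and then to the hyperedges. At the KS threshold this gives
\begin{align} \label{eqn:gu}
  -\log(1-x_{k+1})\le A_\lambda(x_k)
\end{align}
for an explicit polynomial $A_\lambda$. The bound settles $r=3$ and part of the other cases. For the most negative $\lambda$ with $r=4,5$, it forces $x_k\to0$ only once $x_k$ is small. To get there, \cite{Gu26} develops a rigorous population dynamics algorithm, runs it in exact arithmetic at $51$ parameter values, and fills the gaps by a monotonicity argument.

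\paragraph{Our method}
We keep the first erasure comparison and replace the second. Because the number of hyperedges is Poisson, there is an exact formula
\begin{align*}
  1-x_{k+1}=\int e^{-\psi(\omega)}\,\nu_0(d\omega),
\end{align*}
where $\nu_0$ is the hyperbolic secant distribution and $\psi$ is a real function determined by one hyperedge. Jensen's inequality under $\nu_0$ leads back to \cref{eqn:gu}. We apply it instead under a mixture of $\nu_0$ and the more concentrated logistic distribution, with weight $t$ on the latter. The result is
\begin{align*}
  -\log(1-x_{k+1})\le(1-t)A_\lambda(x_k)+tW_\lambda(x_k)+0.145\,t^2,\qquad 0\le t\le1,
\end{align*}
for a second explicit polynomial $W_\lambda\le A_\lambda$. With $t$ chosen as a simple function of $x_k$, this recursion goes all the way from $x_0=1$ to $0$. The right side is convex in $\lambda$, so only the ends of each parameter interval need checking.

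Fourier transforms of log-likelihood ratios are a standard tool in coding theory \cite{RU08}, and Jensen's inequality after a change of measure is the Gibbs variational principle. Our contribution is to combine them into \cref{prop:poisson}. The erasure comparison is the idea of \cite{RP19,GP23}, and we prove the form we need directly. The proof of \cref{thm:main} uses no result from the earlier papers on this model.

\subsection{Organization}
\Cref{sec:prelim} sets up the recursion. \Cref{sec:poisson} bounds a Poisson number of observations, and \cref{sec:edge} bounds one hyperedge. \Cref{sec:proof} combines the two bounds to prove \cref{thm:main}. \Cref{sec:discuss} comments on the limits of the argument.

\section{Preliminaries} \label{sec:prelim}
All logarithms are natural.

\subsection{Information channels}
We describe a binary-input channel by its two output densities with respect to a reference probability measure. Accordingly, a \emph{symmetric pair} is a pair $U=(U_+,U_-)$ of non-negative random variables with mean $1$ such that $(U_+,U_-)$ and $(U_-,U_+)$ have the same law. Write
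\begin{align*}
  \ell=\frac{U_++U_-}2,\qquad \theta=\frac{U_+-U_-}{U_++U_-},
\end{align*}
with $\theta=0$ when $\ell=0$. For a uniform input, $\ell$ is the density of the output and $\theta$ is the posterior mean of the input. We use the $\chi^2$-capacity and a weighted version of it:
\begin{align*}
  C_{\chi^2}(U)=\bE\left[\ell\theta^2\right],\qquad C_w(U)=\bE\left[\ell\theta^2w(\theta)\right].
\end{align*}
The weight is the even function on $[-1,1]$ given by
\begin{align} \label{eqn:w}
  w(\theta)=\frac12\int_{-1}^1\frac{1-u^2}{1+u\theta}\,du
  =\int_0^1\frac{1-u^2}{1-u^2\theta^2}\,du
  =\sum_{n\ge0}\frac{2\theta^{2n}}{(2n+1)(2n+3)}.
\end{align}
Thus $w(0)=\frac23$ and $w\le w(\pm1)=1$. For $0<|\theta|<1$, the second integral and the series give
\begin{align} \label{eqn:w-facts}
  1-\theta^2w(\theta)=\frac{1-\theta^2}{2\theta}\log\frac{1+\theta}{1-\theta},
  \qquad
  w(\theta)\le\frac23+\frac{2\theta^2}{15(1-\theta^2)}.
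\end{align}

\subsection{Belief propagation} \label{sec:bp}
We regard the hypertree as ordered, which can only increase $I(\sigma_\rho;Y_k)$. Let
\begin{align*}
  X_k=\bE[\sigma_\rho\mid Y_k],\qquad x_k=\bE X_k^2.
\end{align*}
Flipping all labels shows that $X_k$ and $-X_k$ have the same law. By Bayes' rule, the law of $Y_k$ given $\sigma_\rho=\pm1$ has density $1\pm X_k$ with respect to its unconditional law. Since $\log(1+y)\le y$,
\begin{align} \label{eqn:mi}
  I(\sigma_\rho;Y_k)=\frac12\,\bE\sum_{\pm}(1\pm X_k)\log(1\pm X_k)\le x_k.
\end{align}

Consider the $m$ subtree observations below one hyperedge at the root. As reference measure take $m$ independent copies of $Y_k$, and let $\xi_1,\ldots,\xi_m$ be the corresponding copies of $X_k$. By \cref{eqn:B}, the densities given $\sigma_\rho=\pm1$ are
\begin{align} \label{eqn:U}
  U_\pm=\sum_{s_1,\ldots,s_m}B(s_1,\ldots,s_m\mid\pm1)\prod_{i=1}^m(1+s_i\xi_i)
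  =1-\lambda+\lambda\prod_{i=1}^m(1\pm\xi_i).
\end{align}
These form a symmetric pair. The first expression shows that $U_\pm\ge0$ at every point $\xi\in[-1,1]^m$.

Given $\sigma_\rho$, the hyperedges at the root are independent. So $Y_{k+1}$ is described by the pair
\begin{align} \label{eqn:V}
  V_\pm=\prod_{e=1}^N U^{(e)}_\pm,
\end{align}
where $N\sim\Pois(d)$ and $U^{(1)},U^{(2)},\ldots$ are copies of $U$, all independent. In particular, $x_{k+1}=C_{\chi^2}(V)$.

\section{A Poisson number of observations} \label{sec:poisson}
\begin{proposition} \label{prop:poisson}
  Let $U$ be any symmetric pair, and define $V$ by \cref{eqn:V}. For every $t\in[0,1]$,
  \begin{align*}
    -\log\left(1-C_{\chi^2}(V)\right)\le d\left((1-t)C_{\chi^2}(U)+tC_w(U)\right)+0.145\,t^2.
  \end{align*}
\end{proposition}

The proof uses the hyperbolic secant and logistic distributions on $\bR$,
\begin{align*}
  \nu_0(d\omega)=\frac12\sech\left(\frac{\pi\omega}2\right)d\omega,\qquad
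  \nu_1(d\omega)=\frac\pi4\sech^2\left(\frac{\pi\omega}2\right)d\omega,
\end{align*}
and their classical characteristic functions
\begin{align} \label{eqn:cf}
  \int e^{\ri\omega\eta}\,\nu_0(d\omega)=\frac1{\cosh\eta},\qquad
  \int e^{\ri\omega\eta}\,\nu_1(d\omega)=\frac\eta{\sinh\eta}.
\end{align}
Let $\nu_t=(1-t)\nu_0+t\nu_1$. We first bound its Kullback-Leibler divergence from $\nu_0$.

\begin{lemma} \label{lem:kl}
  For $t\in[0,1]$ we have $D(\nu_t\|\nu_0)\le0.145\,t^2$.
\end{lemma}
\begin{proof}
  Put $v=d\nu_1/d\nu_0-1$. Under $\nu_1$, the variable $y=\tanh(\pi\omega/2)$ is uniform on $(-1,1)$, and $1+v=\frac\pi2\sqrt{1-y^2}$. Hence
  \begin{align*}
    \int v^2\,d\nu_0=\int v\,d\nu_1=\frac{\pi^2}8-1,\qquad
    D(\nu_1\|\nu_0)=\log\frac\pi2+\frac12\int_0^1\log(1-y^2)\,dy=\log\pi-1.
  \end{align*}
  Since $\int v\,d\nu_0=0$, Taylor's formula gives
  \begin{align*}
    D(\nu_t\|\nu_0)=\int\big((1+tv)\log(1+tv)-tv\big)\,d\nu_0
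    =t^2\int\!\!\int_0^1\frac{(1-u)v^2}{1+tuv}\,du\,d\nu_0.
  \end{align*}
  The double integral is convex in $t$. It equals $\frac12\left(\frac{\pi^2}8-1\right)=0.116\ldots$ at $t=0$, and $\log\pi-1=0.1447\ldots$ at $t=1$. So it is at most $0.145$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of \cref{prop:poisson}]
  Define
  \begin{align*}
    K_\omega(U)=U_+^{(1+\ri\omega)/2}\,U_-^{(1-\ri\omega)/2},
  \end{align*}
  with value $0$ if $U_+U_-=0$. When $U_+U_->0$, put $\eta=\frac12\log(U_+/U_-)$. Then $\theta=\tanh\eta$ and $K_\omega(U)=\ell e^{\ri\omega\eta}/\cosh\eta$. By \cref{eqn:cf,eqn:w-facts},
  \begin{align} \label{eqn:K}
    \int K_\omega(U)\,\nu_0(d\omega)=\ell\left(1-\theta^2\right),\qquad
    \int K_\omega(U)\,\nu_1(d\omega)=\ell\left(1-\theta^2w(\theta)\right).
  \end{align}
  Both identities also hold when $U_+U_-=0$, as all four expressions then vanish. The bound $|K_\omega(U)|\le\ell$ justifies the uses of Fubini's theorem below.

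  Let $\psi(\omega)=d\,(1-\bE K_\omega(U))$. This function is bounded. It is also real, because exchanging $U_+$ and $U_-$ conjugates $K_\omega(U)$. Taking expectations in \cref{eqn:K} and using $\bE\ell=1$, we get
  \begin{align} \label{eqn:psi}
    \int\psi\,d\nu_t=d\left((1-t)C_{\chi^2}(U)+tC_w(U)\right).
  \end{align}

  Next, $K_\omega(V)=\prod_{e\le N}K_\omega(U^{(e)})$, so the Poisson generating function gives $\bE K_\omega(V)=e^{-\psi(\omega)}$. Apply the first identity in \cref{eqn:K} to $V$, and then Jensen's inequality under $\nu_t$:
  \begin{align*}
    1-C_{\chi^2}(V)=\int e^{-\psi}\,d\nu_0
    =\int\exp\left(-\psi-\log\frac{d\nu_t}{d\nu_0}\right)d\nu_t
    \ge\exp\left(-\int\psi\,d\nu_t-D(\nu_t\|\nu_0)\right).
  \end{align*}
  The claim follows from \cref{eqn:psi,lem:kl}.
\end{proof}

\section{One hyperedge} \label{sec:edge}
For $1\le j\le m$, let
\begin{align*}
  \gamma_j=\lambda+2^{1-j}(1-\lambda),\qquad a_j=\frac1{m\gamma_j}\binom mj.
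\end{align*}
The numbers $\gamma_j-\lambda=2^{1-j}(1-\lambda)$ and $\gamma_j+\lambda=2^{1-j}(1+(2^j-1)\lambda)$ are non-negative and not both zero. Hence $\gamma_j>0$ and $|\lambda|\le\gamma_j$. Define
\begin{align} \label{eqn:AW}
  A_\lambda(x)=\sum_{j=1}^m a_j\,x^j(1-x)^{m-j},\qquad
  W_\lambda(x)=\sum_{j=1}^m a_j\,w(\lambda/\gamma_j)\,x^j(1-x)^{m-j}.
\end{align}

\begin{proposition} \label{prop:edge}
  Let $\xi_1,\ldots,\xi_m$ be i.i.d.\ symmetric random variables in $[-1,1]$ with $\bE\xi_i^2=x$, and define $U$ by \cref{eqn:U}. Then
  \begin{align*}
    C_{\chi^2}(U)\le m\lambda^2A_\lambda(x),\qquad C_w(U)\le m\lambda^2W_\lambda(x).
  \end{align*}
\end{proposition}
\begin{proof}
  Put $\delta=\ell\theta=(U_+-U_-)/2$. Fix $u\in(-1,1)$ and $\epsilon>0$, and consider $h=\delta^2/(\ell+u\delta+\epsilon)$ as a function of $\xi\in[-1,1]^m$. Its denominator is positive. In terms of one coordinate $y$, with the others fixed, it has the form
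  \begin{align*}
    h(y)=\frac{(\alpha+\beta y)^2}{c+\zeta y},\qquad c>|\zeta|.
  \end{align*}
  A direct calculation gives
  \begin{align*}
    \frac{h(y)+h(-y)}2=h(0)+y^2\cdot\frac{c\,(\beta-\alpha\zeta/c)^2}{c^2-\zeta^2y^2}.
  \end{align*}
  The last fraction is largest at $y=\pm1$. Therefore
  \begin{align*}
    \frac{h(y)+h(-y)}2\le(1-y^2)\,h(0)+y^2\,\frac{h(1)+h(-1)}2.
  \end{align*}
  So $\bE h$ does not decrease if we replace one $\xi_i$ by an independent variable that equals $0,1,-1$ with probabilities $1-x,\frac x2,\frac x2$. We make this replacement in each coordinate in turn.

  After the replacement, suppose that exactly $j$ coordinates are non-zero. If $j=0$ or their signs disagree, then $\delta=0$. Otherwise they all equal $+1$ or all equal $-1$, each with conditional probability $2^{-j}$, and then $\delta=\pm2^{j-1}\lambda$ and $\ell=2^{j-1}\gamma_j$. Letting $\epsilon\downarrow0$, monotone convergence gives, for the original pair $U$,
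  \begin{align*}
    \bE\,\frac{\ell\theta^2}{1+u\theta}
    \le\lambda^2\sum_{j=1}^m\binom mj x^j(1-x)^{m-j}\cdot\frac12\left(\frac1{\gamma_j+u\lambda}+\frac1{\gamma_j-u\lambda}\right).
  \end{align*}
  Taking $u=0$ proves the first bound. Integrating against $\frac12(1-u^2)\,du$ and using \cref{eqn:w} proves the second.
\end{proof}

\section{Reconstruction threshold for the special BOHT} \label{sec:proof}

\subsection{Reduction to one value of \texorpdfstring{$\lambda$}{lambda}}
For each $r$, let $\lambda_r$ be the smallest $\lambda$ allowed in \cref{thm:main}, and choose $t(x)$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
  \hline $r$ & $3$ & $4$ & $5$ & $6$\\
  \hline $\lambda_r$ & $-\frac13$ & $-\frac17$ & $-\frac1{18}$ & $0$\\
  \hline $t(x)$ & $0$ & $\min\{x,\frac12\}$ & $\min\{2x,1\}$ & $\min\{2x,1\}$\\
  \hline
\end{tabular}
\end{center}
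Set
\begin{align*}
  F_\lambda(x)=(1-t(x))\,A_\lambda(x)+t(x)\,W_\lambda(x)+0.145\,t(x)^2.
\end{align*}

\begin{lemma} \label{lem:endpoint}
  For $r\in\{3,4,5,6\}$ and $0<x<1$, we have $F_{\lambda_r}(x)<-\log(1-x)$.
\end{lemma}
We verify this in the next four subsections. First we deduce the theorem.

\begin{proof}[Proof of \cref{thm:main}]
  For fixed $x$, the function $\lambda\mapsto F_\lambda(x)$ is convex. Indeed, $\gamma_j$ is affine in $\lambda$, so both
  \begin{align*}
    \frac1{\gamma_j}\qquad\text{and}\qquad
    \frac{w(\lambda/\gamma_j)}{\gamma_j}=\frac12\int_{-1}^1\frac{1-u^2}{\gamma_j+u\lambda}\,du
  \end{align*}
  are convex in $\lambda$. At $\lambda=1$ every $\gamma_j$ equals $1$, and
  \begin{align*}
    A_1(x)=W_1(x)=\frac{1-(1-x)^m}m=\int_0^x(1-y)^{m-1}\,dy\le x-\frac{x^2}2.
  \end{align*}
  Since $t(x)\le2x$, this gives $F_1(x)\le x+0.08x^2<-\log(1-x)$ for $0<x<1$. By convexity and \cref{lem:endpoint}, $F_\lambda(x)<-\log(1-x)$ for all $\lambda\in[\lambda_r,1]$ and $0<x<1$.

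  Fix such a $\lambda$ and put $f=1-e^{-F_\lambda}$. Then $f$ is continuous on $[0,1]$, $f(0)=0$, and $f(x)<x$ for $0<x\le1$. Apply \cref{prop:poisson,prop:edge} to the pairs of \cref{sec:bp}, with $t=t(x_k)$. Since $md\lambda^2\le1$, we obtain $x_{k+1}\le f(x_k)$. So $x_k$ is non-increasing, and its limit satisfies $x_\infty\le f(x_\infty)$. Thus $x_\infty=0$, and \cref{eqn:mi} completes the proof.
\end{proof}

In the rest of this section, $A$, $W$ and $F$ are taken at $\lambda=\lambda_r$, and $G(x)=-\log(1-x)-F(x)$. Our goal is $G>0$ on $(0,1)$. For $0<x\le\frac12$ we use
\begin{align} \label{eqn:low}
  -\log(1-x)>x+\frac{x^2}2+\frac{x^3}3+\frac{x^4}4+\frac{x^5}5.
\end{align}
For $\frac12\le x<1$ we write $x=\frac{1+z}2$ with $0\le z<1$, and use
\begin{align} \label{eqn:high}
  -\log(1-x)=\log2-\log(1-z)>0.69+z+0.5z^2+0.33z^3+0.25z^4.
\end{align}

\subsection{Case \texorpdfstring{$r=3$}{r=3}}
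Here $(a_1,a_2)=(1,\frac32)$, so $F=A=x+\frac{x^2}2<-\log(1-x)$. This is the same inequality as in \cite{Gu26}.

\subsection{Case \texorpdfstring{$r=4$}{r=4}}
We have $(\gamma_1,\gamma_2,\gamma_3)=(1,\frac37,\frac17)$. The inequality in \cref{eqn:w-facts} and $w(\pm1)=1$ give the following upper bounds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
  \hline $j$ & $a_j$ & $|\lambda|/\gamma_j$ & $w(\lambda/\gamma_j)\le$ & $a_j\,w(\lambda/\gamma_j)\le$\\
  \hline $1$ & $1$ & $1/7$ & $0.670$ & $0.67$\\
  $2$ & $7/3\le2.34$ & $1/3$ & $0.684$ & $1.60$\\
  $3$ & $7/3\le2.34$ & $1$ & $1$ & $2.34$\\
  \hline
\end{tabular}
\end{center}
Substituting these into \cref{eqn:AW} and expanding, we get
\begin{align*}
  A\le x+0.34x^2+x^3,\qquad W\le0.67x+0.26x^2+1.41x^3.
\end{align*}

\paragraph{Case $x\le\frac12$}
With $t=x$, we have $F\le x+0.155x^2+0.92x^3+0.41x^4$. By \cref{eqn:low},
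\begin{align*}
  G>x^2\left(0.345-0.59x-0.16x^2\right)\ge0.01x^2.
\end{align*}

\paragraph{Case $x\ge\frac12$}
With $t=\frac12$, we have
\begin{align*}
  F\le0.03625+0.835x+0.3x^2+1.205x^3\le0.68+1.02z+0.53z^2+0.16z^3.
\end{align*}
By \cref{eqn:high},
\begin{align*}
  100\,G>1-2z-3z^2+17z^3=(1-3z)^2+z(2-3z)^2+8z^3\ge0.
\end{align*}

\subsection{Case \texorpdfstring{$r=5$}{r=5}}
We have $(\gamma_1,\ldots,\gamma_4)=(1,\frac{17}{36},\frac5{24},\frac{11}{144})$. In the table below, the rows $j\le3$ use the inequality in \cref{eqn:w-facts}. The last row uses the identity there, together with $\log\frac{19}3>1.845$:
\begin{align*}
  w\left(\frac8{11}\right)=\frac{121}{64}\left(1-\frac{57}{176}\log\frac{19}3\right)<0.761.
\end{align*}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
  \hline $j$ & $a_j$ & $|\lambda|/\gamma_j$ & $w(\lambda/\gamma_j)\le$ & $a_j\,w(\lambda/\gamma_j)\le$\\
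  \hline $1$ & $1$ & $1/18$ & $0.668$ & $0.67$\\
  $2$ & $54/17\le3.18$ & $2/17$ & $0.669$ & $2.13$\\
  $3$ & $24/5=4.8$ & $4/15$ & $0.677$ & $3.25$\\
  $4$ & $36/11\le3.28$ & $8/11$ & $0.761$ & $2.50$\\
  \hline
\end{tabular}
\end{center}
It follows that
\begin{align*}
  A\le x+0.18x^2+1.44x^3+0.66x^4,\qquad W\le0.67x+0.12x^2+x^3+0.71x^4.
\end{align*}

\paragraph{Case $x\le\frac12$}
With $t=2x$, we have $F\le x+0.1x^2+1.32x^3-0.22x^4+0.1x^5$. By \cref{eqn:low},
\begin{align*}
  G>x^2\left(0.4-x+0.4x^2\right)=\frac{x^2}5(1-2x)(2-x)\ge0.
\end{align*}

\paragraph{Case $x\ge\frac12$}
With $t=1$, we have
\begin{align*}
  F=W+0.145\le0.68+0.95z+0.68z^2+0.31z^3+0.05z^4.
\end{align*}
By \cref{eqn:high},
\begin{align*}
  100\,G>1+5z-18z^2+2z^3+20z^4=5z(1+z)(1-2z)^2+(1+2z)(1-z)^2\ge0.
\end{align*}

\subsection{Case \texorpdfstring{$r=6$}{r=6}}
At $\lambda=0$ we have $\gamma_j=2^{1-j}$ and $w(0)=\frac23$. So
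\begin{align*}
  A=\frac{(1+x)^5-(1-x)^5}{10}=x+2x^3+\frac{x^5}5,\qquad W=\frac23A.
\end{align*}

\paragraph{Case $x\le\frac12$}
With $t=2x$, we have $F=\left(1-\frac23x\right)A+0.58x^2\le x+2x^3-\frac43x^4+\frac15x^5$. By \cref{eqn:low},
\begin{align*}
  G>\frac{x^2}{12}\left(6-20x+19x^2\right)>0,
\end{align*}
because the quadratic has negative discriminant.

\paragraph{Case $x\ge\frac12$}
With $t=1$, and using $z^5\le z^4$, we have
\begin{align*}
  F=0.145+\frac{1+z}3+\frac{(1+z)^3}6+\frac{(1+z)^5}{240}
  \le0.65+0.86z+0.55z^2+0.21z^3+0.03z^4.
\end{align*}
By \cref{eqn:high}, $G>0.04+0.14z-0.05z^2>0$.

This proves \cref{lem:endpoint}, and with it \cref{thm:main}. \qed

\section{Discussions} \label{sec:discuss}
\paragraph{Reconstruction threshold}
It is conjectured in \cite{Gu26} that for each $r\ge5$, a single value of $\lambda$ separates the models where KS is tight from those where it is not. For $r=6$, the conjecture would imply tightness for all $\lambda\ge0$, which \cref{thm:main} establishes unconditionally. We do not prove the conjecture, and we have not tried to optimize $\lambda_5$ or $\lambda_6$.

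\paragraph{Regular hypertrees}
The Poisson assumption is used once, to write $\bE K_\omega(V)$ as the exponential of a real function that is affine in the law of $U$. On a regular hypertree one gets $(\bE K_\omega(U))^d$ instead. This can vanish or change sign, so the Jensen step does not apply as it stands.

\end{document}
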